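\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{A short proof of Pankrashkin's condition for the absence of threshold resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a junction of half-infinite cylinders whose Dirichlet Laplacian has $N$ eigenvalues below the threshold $\nu$ of the essential spectrum. Pankrashkin showed that there are no non-trivial bounded solutions at the energy $\nu$ if the $(N+1)$th eigenvalue of a mixed problem on the central part exceeds $\nu$. We deduce this theorem from a single inequality between quadratic forms, without perturbing the operator. The argument also shows that a non-strict eigenvalue inequality is enough unless the junction is a straight cylinder.
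\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\RR^d$, $d\ge2$, be a \emph{star waveguide} in the sense of \cite{pank}. Thus $\Lambda$ is a connected Lipschitz domain which, up to a set of measure zero, is the disjoint union of a bounded Lipschitz domain $C$, the \emph{center}, and of finitely many \emph{branches} $B_1,\dots,B_n$. Each $B_j$ is an isometric copy of $(0,\infty)\times\omega_j$, where $\omega_j\subset\RR^{d-1}$ is a bounded connected Lipschitz domain. The branches are attached by their bases, so that their lateral boundaries lie in $\partial\Lambda$.

Write $\nu$ for the smallest of the first Dirichlet eigenvalues of $\omega_1,\dots,\omega_n$. The Dirichlet Laplacian $-\Delta^\Lambda_D$ has the essential spectrum $[\nu,\infty)$ and a finite number $N(\Lambda)\ge0$ of eigenvalues below $\nu$, counted with multiplicities. A \emph{threshold resonance} is said to occur if the problem
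\begin{equation}\label{eq-bd}
-\Delta u=\nu u \text{ in }\Lambda,\qquad u=0\text{ on }\partial\Lambda,
\end{equation}
has a bounded solution $u\not\equiv0$. No decay of $u$ at infinity is required.

Such solutions matter in the theory of thin networks of tubes. If no vertex of a network produces a threshold resonance, then the limit operator on the underlying graph has Dirichlet conditions at all vertices, see \cite{grieser,mv}. One therefore wants to exclude resonances by a computation on a bounded domain. Let $-\Delta^C_{DN}$ be the Laplacian in $L^2(C)$ whose form domain consists of the functions in $H^1(C)$ vanishing on $\partial C\cap\partial\Lambda$; on the rest of $\partial C$ it carries the Neumann condition. Its eigenvalues, in non-decreasing order and with multiplicities, are denoted by $\lambda_k(-\Delta^C_{DN})$. Our purpose is to give a short proof of the following result of Pankrashkin \cite[Theorem~3]{pank}.

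\begin{theorem}\label{thm1}
A star waveguide $\Lambda$ has no threshold resonance provided that, for some center $C$,
\begin{equation}\label{eq-cond}
\lambda_{N(\Lambda)+1}(-\Delta^C_{DN})>\nu.
\end{equation}
\end{theorem}

The case $N(\Lambda)=0$ is contained in Grieser's paper \cite[Theorem~25]{grieser}. Particular junctions with $N(\Lambda)=1$ were treated by Nazarov and his coauthors, see \cite{naz} and the references in \cite{pank}. Bakharev and Nazarov \cite[Theorem~2.1]{bn} later proved the converse: if there is no resonance, then \eqref{eq-cond} holds for a suitable center.

The proof in \cite{pank} and the one sketched in \cite[Section~2.2]{bn} both count the eigenvalues of a perturbed operator on $\Lambda$ in two ways. In \cite{pank} this operator is $-\Delta^\Lambda_D-\gamma1_C$ with a small $\gamma>0$. One shows there that a bounded solution and the eigenfunctions are linearly independent on every open set, estimates the interaction of each eigenfunction with the truncated solution, and compares the resulting matrix with a Gram matrix. This yields an additional eigenvalue, which is then ruled out by Neumann bracketing.

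None of these steps involving the perturbation or the individual eigenfunctions is needed below. We restrict the bounded solutions and the eigenfunctions to $C$ and use them as test functions for $-\Delta^C_{DN}$. The required estimate is Lemma~\ref{lem1}. The point is to state it for an arbitrary function of $H^1_0(\Lambda)$ in place of an eigenfunction: that function may then be assumed compactly supported, and its interaction with the truncated solution is exactly zero.

The ingredients are all known. The standard relations \eqref{eq-br} and \eqref{eq-cut} and the unique continuation principle are used in \cite{pank} as well. Adding solutions of the Helmholtz equation to a span of Dirichlet eigenfunctions, in order to obtain a test space for a Neumann problem, is the device of Filonov's proof \cite{fil} of Friedlander's inequalities. For Robin Laplacians in sectors, explicitly known threshold solutions serve as test functions for a truncated problem in the recent paper \cite{pank2}.

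Theorem~\ref{thm1} is proved in Section~\ref{sec-proof}. Section~\ref{sec-ex} is a complement, in which we treat the case of equality in \eqref{eq-cond} and apply the result to two crossing strips.

\section{Proof of Theorem~\ref{thm1}}\label{sec-proof}

We first prove an inequality on the center (Lemma~\ref{lem1}) and then insert it into the min-max principle. Since real and imaginary parts can be considered separately, all functions are taken real-valued. For an open set $U\subset\Lambda$ put
\[
q_U(f,g):=\int_U(\nabla f\cdot\nabla g-\nu fg)\,\dd x,\qquad q_U(f):=q_U(f,f),\qquad q:=q_\Lambda.
\]
Problem \eqref{eq-bd} has its usual weak meaning: $\varphi u\in H^1_0(\Lambda)$ for all $\varphi\in C_c^\infty(\RR^d)$, and
\begin{equation}\label{eq-weak}
q(u,w)=0\quad\text{for all $w\in H^1_0(\Lambda)$ with bounded support.}
\end{equation}
Like any solution of the Helmholtz equation, $u$ is then real-analytic in $\Lambda$.

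\subsection{An inequality on the center}

Let $w\in H^1_0(\Lambda)$, and let $(t,y)\in(0,\infty)\times\omega_j$ be the coordinates in $B_j$. For almost every $t$ we have $w(t,\cdot)\in H^1_0(\omega_j)$, hence $\int_{\omega_j}|\nabla_yw|^2\,\dd y\ge\nu\int_{\omega_j}w^2\,\dd y$ by the definition of $\nu$. Integrating in $t$ and summing over the branches gives
\begin{equation}\label{eq-br}
q(w)-q_C(w)\ge\sum_{j=1}^n\int_{B_j}|\partial_tw|^2\,\dd x\ge0.
\end{equation}

\begin{lemma}\label{lem1}
For any bounded solution $u$ of \eqref{eq-bd} and any $v\in H^1_0(\Lambda)$ one has
\[
q_C(u+v)\le q(v).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $v\in H^1_0(\Lambda)$, so we may assume $v\in C_c^\infty(\Lambda)$. Fix $\chi\in C_c^\infty(\RR^d)$ equal to $1$ near the origin and put $\varphi(x):=\chi(x/R)$, with $R$ so large that $\varphi=1$ on a neighborhood of $C\cup\supp v$. By \eqref{eq-weak},
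\[
q(\varphi u,v)=q(u,v)=0.
\]
The identity $|\nabla(\varphi u)|^2=\nabla u\cdot\nabla(\varphi^2u)+u^2|\nabla\varphi|^2$ and \eqref{eq-weak} with $w=\varphi^2u$ give
\begin{equation}\label{eq-cut}
q(\varphi u)=\int_\Lambda u^2|\nabla\varphi|^2\,\dd x=\cO(R^{-1}),
\end{equation}
because the integrand is $\cO(R^{-2})$ and $\Lambda\cap\supp\varphi$ has volume $\cO(R)$. Therefore, by \eqref{eq-br},
\[
q_C(u+v)=q_C(\varphi u+v)\le q(\varphi u+v)=q(v)+\cO(R^{-1}),
\]
and it remains to let $R\to\infty$.
\end{proof}

\subsection{Application of the min-max principle}\label{ss-mm}

Let $E\subset H^1_0(\Lambda)$ be the span of the eigenfunctions of $-\Delta^\Lambda_D$ with eigenvalues below $\nu$. Then $\dim E=N(\Lambda)$, and $q(v)<0$ for every $v\in E\setminus\{0\}$. Suppose that there is a threshold resonance, and let $K$ be a space of bounded solutions of \eqref{eq-bd} having a finite dimension $m\ge1$. The space
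\[
V:=\big\{(u+v)|_C:\ u\in K,\ v\in E\big\}
\]
lies in the form domain of $-\Delta^C_{DN}$, and $q_C\le0$ on $V$ by Lemma~\ref{lem1}.

If $u\in K$ and $v\in E$ satisfy $u+v=0$ in $C$, then the same lemma gives $0\le q(v)$, so $v=0$. Hence $u=0$ in $C$, and $u\equiv0$ by analyticity. Consequently $\dim V=N(\Lambda)+m$, and the min-max principle yields
\begin{equation}\label{eq-mm}
\lambda_{N(\Lambda)+m}(-\Delta^C_{DN})\le\nu+\max_{f\in V\setminus\{0\}}\frac{q_C(f)}{\|f\|^2_{L^2(C)}}\le\nu.
\end{equation}
Taking $m=1$ contradicts \eqref{eq-cond}, and Theorem~\ref{thm1} is proved. \qed

\medskip

For general $m$, inequality \eqref{eq-mm} bounds the multiplicity of the resonance: if $-\Delta^C_{DN}$ has $M$ eigenvalues not exceeding $\nu$, then \eqref{eq-bd} has at most $M-N(\Lambda)$ linearly independent bounded solutions.

\section{The case of equality and an example}\label{sec-ex}

\subsection{Non-strict inequality}

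For the straight cylinder $\Lambda=\RR\times\omega$ with the center $C=(0,1)\times\omega$ one has $N(\Lambda)=0$ and $\lambda_1(-\Delta^C_{DN})=\nu$, and the first Dirichlet eigenfunction of $\omega$ is a bounded solution of \eqref{eq-bd}. Thus equality cannot be admitted in \eqref{eq-cond} in general. However, this is the only exception.

\begin{prop}\label{prop1}
If a star waveguide $\Lambda$ is not a straight cylinder and, for some center $C$, one has $\lambda_{N(\Lambda)+1}(-\Delta^C_{DN})\ge\nu$, then $\Lambda$ has no threshold resonance.
\end{prop}

\begin{proof}
Suppose that $u\not\equiv0$ is a bounded solution of \eqref{eq-bd}, and choose the coordinates so that $B_1=(0,\infty)\times\omega_1$. The extension of $u$ by zero belongs to $H^1_{\mathrm{loc}}(\RR^d)$, and by analyticity its support is $\overline\Lambda$. If $\partial_1u$ vanished identically in $\Lambda$, this extension would be independent of $x_1$. Then $\overline\Lambda$ would be invariant under the translations along the $x_1$-axis, and so would its interior, which equals $\Lambda$ as $\Lambda$ is Lipschitz. This case is excluded, so $\partial_1u\not\equiv0$, and by analyticity
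\[
c:=\int_{(0,1)\times\omega_1}|\partial_1u|^2\,\dd x>0.
\]
For large $R$, relations \eqref{eq-br} and \eqref{eq-cut} give $q_C(u)+c\le q(\varphi u)=\cO(R^{-1})$, whence $q_C(u)<0$. In addition, Lemma~\ref{lem1} gives $q_C(\xi u+v)\le q(v)<0$ for $\xi\in\RR$ and $v\in E\setminus\{0\}$. Thus $q_C$ is negative definite on the space $V$ of Subsection~\ref{ss-mm} with $K=\RR u$. The last inequality in \eqref{eq-mm} is then strict, contrary to the assumption.
\end{proof}

\subsection{Crossing strips}

Let $\Lambda\subset\RR^2$ be the union of the strips $|x_1|<\frac12$ and $|x_2|<\frac12$, and let $C$ be their intersection. Here $\nu=\pi^2$, and it is well known that $N(\Lambda)\ge1$, see e.g.\ \cite[Section~3.4]{pank}. The mixed problem on $C$ is the Neumann problem on the unit square, with the eigenvalues $0,\pi^2,\pi^2,\dots$, so that
\[
\lambda_{N(\Lambda)+1}(-\Delta^C_{DN})\ge\lambda_2(-\Delta^C_{DN})=\nu.
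\]
By Proposition~\ref{prop1} there is no threshold resonance. In \cite[Section~3.4]{pank} this conclusion was reached by a separate analysis of four symmetry classes.

\end{document}
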